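\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Ergodicity for locally monotone equations]{A short proof of ergodicity for locally monotone stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally monotone drift; degenerate additive noise; $e$-property; invariant measure; fractional moments; mixing times}
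\subjclass[2020]{35R60; 37A25; 37L40; 60H15}

\begin{document}

\begin{abstract}
We give a short proof of the ergodicity theorem of Barrera and T\"olle for stochastic evolution equations with locally monotone drift and degenerate additive Wiener noise. Under their smallness condition, the case of equality included, a fractional moment of the distance between two solutions decays exponentially. This one estimate gives the $e$-property and shows that the transition probabilities are Cauchy. No irreducibility argument or abstract ergodicity criterion is needed, and two of the original hypotheses can be dropped. We also obtain exponential mixing in the $2$-Wasserstein distance.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns the long-time behavior of the stochastic partial differential equation
\begin{equation}\label{eq:model}
\ud X^x_t=A(X^x_t)\,\ud t+B\,\ud W_t,\qquad X^x_0=x\in H,
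\end{equation}
in a Gelfand triple $V\subset H\subset V^\ast$, where the drift $A$ is locally monotone in the sense of Liu and R\"ockner \cite{LR}. The noise may be arbitrarily degenerate, and the embedding $V\subset H$ need not be compact. A typical example is the stochastic 2D Navier--Stokes system on a strip.

Barrera and T\"olle \cite[Theorem~2.1]{BT} showed that, if the noise is small compared with the dissipation, the semigroup of \eqref{eq:model} has the $e$-property, is weak$^\ast$-mean ergodic, and has a unique invariant measure with certain finite moments. They derive the $e$-property from exponential moments of Galerkin approximations, and then verify the lower bound criterion of Komorowski, Peszat and Szarek \cite{KPS}. For the second step they compare \eqref{eq:model} with the noiseless equation, using a small ball property of the noise in $V$, a cone condition on $A$, and a stochastic Gronwall inequality.

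We replace this by a contraction argument, whose ingredients have a long history. For dissipative drifts, constructing the invariant measure as the limit of a Cauchy family is classical \cite[Chapter~6]{DPZ}. Mattingly \cite{M} treated the 2D Navier--Stokes equations at large viscosity by showing that solutions driven by the same noise approach each other. For iterated random functions, contraction on average yields a stationary law \cite{DF,S}; the form that we borrow, geometric decay of some moment of the distance to one reference trajectory, is that of Wu and Shao \cite{WS}. Bounding the dissipated energy by an exponential supermartingale is also standard, see \cite{O}, and our computation is a variant of the one in \cite[Lemma~5.1]{BT}.

Closest in method is the recent work of Liu, Tang and Zhang \cite{LTZ}. They combine exponential estimates with a pull-back Cauchy argument in a low moment to construct stationary solutions of locally monotone equations. They allow multiplicative noise, but have their own smallness conditions and, in the notation below, require $\alpha=2$ and, for additive noise, $\beta=0$. Their result therefore does not contain that of \cite{BT}.

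\subsection*{The methods}
By local monotonicity, the growth of $\|X^x_t-X^y_t\|_H$ is controlled by the energy that $X^x$ dissipates, with no reference to $X^y$. It\^o's formula bounds this energy by a linear function of time plus a compensated martingale. Raising the resulting inequality to a small power $q$ and taking expectations, we find
\begin{equation}\label{eq:key}
\E\|X^x_t-X^y_t\|_H^q\le e^{\|x\|_H^{\beta+2}-\sigma t}\,\|x-y\|_H^q,\qquad x,y\in H,\ t\ge0,
\end{equation}
for some $q\in(0,1]$ and $\sigma>0$. Bounded Lipschitz functions are $q$-H\"older, so \eqref{eq:key} contains the $e$-property. Taking $x=0$ and integrating in $y$ against the law of $X^0_s$, we see that the laws of $X^0_t$ are Cauchy. Their limit is the invariant measure.

\subsection*{Main contributions}
\begin{enumerate}[(a)]
\item \textbf{A short proof.} We show that \eqref{eq:key} holds in the whole parameter range of \cite[Theorem~2.1]{BT} and deduce that theorem from it. Apart from textbook probability, we quote only well-posedness and It\^o's formula.
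\item \textbf{Fewer hypotheses.} The cone condition and the small ball property are not used.
\item \textbf{Mixing in the case of equality.} In \cite{BT}, mixing requires strict inequality in the smallness condition. A smaller exponent $q$ spends less dissipation on the quadratic variation, and this saving makes $\sigma$ positive even when equality holds.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:model} states the results, and Section~\ref{sec:hyp} lists the hypotheses and the quoted facts. Section~\ref{sec:proof} contains the entire proof of the main theorem. Section~\ref{sec:mixing} is a supplement on mixing times.

\subsection*{Notation}
We write $\Mcal_1(H)$ for the set of Borel probability measures on $H$. The space $\Lip_b(H)$ of bounded Lipschitz functions carries the norm $\|F\|_{\Lip_b}:=\|F\|_\infty+\Lip(F)$. The quadratic variation of a continuous semimartingale $M$ is $[M]$. We put $\|z\|_V:=\infty$ for $z\in H\setminus V$, and $r^0:=1$ for all $r\ge0$.

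\section{The model and main results}\label{sec:model}

Let $H$ and $U$ be separable Hilbert spaces. Let $V\subset H$ be a dense subspace which is a reflexive Banach space with $\|v\|_V\ge c_0\|v\|_H$ for some $c_0>0$. In \eqref{eq:model}, $A$ maps $V$ to $V^\ast$, the operator $B\colon U\to H$ is Hilbert--Schmidt, and $W$ is a cylindrical Wiener process on $U$ for a filtration satisfying the usual conditions. We set $P_tF(x):=\E F(X^x_t)$, denote the law of $X^x_t$ by $P_t(x,\cdot)$, and let $P_t^\ast\mu:=\int_HP_t(x,\cdot)\,\mu(\ud x)$.

\subsection{Main results}
The hypotheses, constants and terminology are explained in Section~\ref{sec:hyp}. By Remark~\ref{rem:compare}, the following statement includes \cite[Theorem~2.1]{BT}.

\begin{theorem}\label{thm:main}
Under Hypotheses~\ref{hyp:wp}--\ref{hyp:small}, the following assertions hold.
\begin{enumerate}[\upshape(i)]
\item $(P_t)_{t\ge0}$ is a stochastically continuous Markovian Feller semigroup with the $e$-property.
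\item There is exactly one invariant measure $\mu_\ast\in\Mcal_1(H)$, and $P_t^\ast\mu\to\mu_\ast$ weakly as $t\to\infty$ for every $\mu\in\Mcal_1(H)$. In particular, $(P_t)_{t\ge0}$ is weak$^\ast$-mean ergodic.
\item The measure $\mu_\ast$ has a finite moment of order $\alpha$ in $V$. In $H$ it has finite moments of every order, in particular of order $\alpha+\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is carried out in Section~\ref{sec:proof}.
\end{proof}

Let $\Wcal_2$ be the $2$-Wasserstein distance over $H$, and let $\tau^x_{\mathsf{mix}}(\eps)$ be the infimum of all $t\ge0$ with $\Wcal_2(P_t(x,\cdot),\mu_\ast)\le\eps$.

\begin{theorem}\label{thm:mixing}
Under Hypotheses~\ref{hyp:wp}--\ref{hyp:small}, there are $C\ge1$ and $\sigma>0$ such that, for all $x\in H$, $t\ge0$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:W2}
\Wcal_2(P_t(x,\cdot),\mu_\ast)\le Ce^{\|x\|_H^p-\sigma t/5},
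\qquad
\tau^x_{\mathsf{mix}}(\eps)\le\frac5\sigma\Big(\|x\|_H^p+\log\frac C\eps\Big).
\end{equation}
If moreover $2C_2\le\lambda_0p\delta_1$, then, with $\gamma_1:=\delta_2-2C_2c/(\lambda_0p\delta_1)$,
\begin{equation}\label{eq:explicit}
\Wcal_2(P_t(x,\cdot),\mu_\ast)\le
\exp\Big(\frac{C_2\|x\|_H^p}{\lambda_0p\delta_1}-\frac{\gamma_1t}2\Big)
\bigg(\|x\|_H+\Big(\frac{2(c_1+c_2)}{\lambda_0p\delta_1c_0^\alpha}\Big)^{\frac1{\alpha+\beta}}\bigg).
\end{equation}
\end{theorem}
\begin{proof}
This is carried out in Subsection~\ref{subsec:mixproof}.
\end{proof}

Inequality \eqref{eq:explicit} gives the mixing time bound of \cite[Theorem~6.2]{BT}. The restriction $2C_2\le\lambda_0p\delta_1$ is not stated there, but Subsection~\ref{subsec:example} shows that it cannot simply be omitted. It plays no role in Theorem~\ref{thm:main} or in \eqref{eq:W2}.

For the verification of the drift hypotheses in concrete models we refer to \cite[Section~4]{BT}. In these applications $B$ no longer has to take values in $V$.

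\section{Preliminaries and hypotheses}\label{sec:hyp}

\subsection{Hypotheses on the drift operator}
The first hypothesis serves only to solve \eqref{eq:model}. Its constants enter none of our estimates.

\begin{hypothesis}[Well-posedness]\label{hyp:wp}
The map $s\mapsto\langle A(u+sv),w\rangle$ is continuous for all $u,v,w\in V$. There are $\hat\alpha\ge2$, $\hat\beta\ge0$, $\hat\delta,K>0$ and measurable $\eta,\rho\colon V\to[0,\infty)$ such that, for all $u,v\in V$,
\begin{align*}
2\langle A(u),u\rangle&\le K(1+\|u\|_H^2)-\hat\delta\|u\|_V^{\hat\alpha},\\
2\langle A(u)-A(v),u-v\rangle&\le(K+\eta(u)+\rho(v))\|u-v\|_H^2,\\
\eta(u)+\rho(u)&\le K\|u\|_V^{\hat\alpha}\|u\|_H^{\hat\beta},\\
\|A(u)\|_{V^\ast}^{\hat\alpha/(\hat\alpha-1)}&\le K(1+\|u\|_V^{\hat\alpha})(1+\|u\|_H^{\hat\beta}).
\end{align*}
Either one of $\eta,\rho$ vanishes and the other is continuous along lines, or $V\subset H$ is compact.
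\end{hypothesis}

\begin{hypothesis}[Coercivity]\label{hyp:coerc}
For some $\delta_1>0$ and $\alpha\ge2$, every $u\in V$ satisfies
\[2\langle A(u),u\rangle\le-\delta_1\|u\|_V^\alpha.\]
\end{hypothesis}

\begin{hypothesis}[Local monotonicity]\label{hyp:mono}
For some $\delta_2>0$ and $C_2,\beta\ge0$, all $u,v\in V$ satisfy
\[2\langle A(u)-A(v),u-v\rangle\le\big(-\delta_2+C_2G(u)\big)\|u-v\|_H^2,
\qquad G(u):=\|u\|_H^\beta\|u\|_V^\alpha.\]
\end{hypothesis}

\subsection{Hypothesis on the noise}
Let $b$ be the Hilbert--Schmidt norm of $B$ and $b_0\le b$ its operator norm. Put $p:=\beta+2$ and $D:=\delta_1c_0^\alpha$.

\begin{hypothesis}[Smallness]\label{hyp:small}
There are $\lambda_0,\lambda_3>0$ and $\lambda_1,\lambda_2\ge0$ with $\sum_{i=0}^3\lambda_i=1$ for which
\begin{align*}
c_1&:=\tfrac p2\sup_{r\ge0}\big(b^2r^\beta-\lambda_1Dr^{\alpha+\beta}\big),\\
c_2&:=\tfrac p2\sup_{r\ge0}\big(\beta b_0^2r^\beta-\lambda_2Dr^{\alpha+\beta}\big),\\
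c_3&:=\tfrac p2\sup_{r\ge0}\big(pb^2r^{2\beta+2}-\lambda_3Dr^{\alpha+\beta}\big)
\end{align*}
are finite and $c:=c_1+c_2+c_3$ satisfies
\begin{equation}\label{eq:small}
\frac{2C_2c}{\lambda_0p\delta_1}\le\delta_2.
\end{equation}
\end{hypothesis}

\begin{remark}\label{rem:compare}
The assumptions of \cite[Theorem~2.1]{BT}, which we call (H1)--(H10) following the numbering there, imply ours. Hypothesis~\ref{hyp:wp} collects (H1), (H3), (H5) and (H6). Hypothesis~\ref{hyp:coerc} is (H2), and (H8) says that $b<\infty$. By (H10), only one of the two weight functions in (H4) is present. This gives Hypothesis~\ref{hyp:mono}, because its left-hand side is symmetric in $u$ and $v$.

Finally, for $0<k<n$, $s\ge0$ and $w>0$, differentiation shows that
\[\sup_{r\ge0}(sr^k-wr^n)=\frac{n-k}n\,s^{\frac n{n-k}}\Big(\frac{wn}k\Big)^{-\frac k{n-k}}.\]
With $n=\alpha+\beta$ and $k\in\{\beta,2\beta+2\}$, this turns $c_1,c_2,c_3$ into the constants of the same names in (H10), and \eqref{eq:small} into the inequality required there. The endpoint conventions agree too. If $\beta=0$, then $c_1=b^2$ and $c_2=0$. If $\alpha=\beta+2$, then (H10) demands $pb^2\le\lambda_3D$, so that $c_3=0$. The cone condition (H7) and the small ball property (H9) have no counterpart here.
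\end{remark}

\subsection{Existence and uniqueness of solutions}
A \emph{solution} of \eqref{eq:model} is a continuous adapted $H$-valued process with paths a.s.\ in $L^{\hat\alpha}_{\mathrm{loc}}([0,\infty);V)$ which satisfies the integrated equation in $V^\ast$. By the growth bound, $A(X^x)$ then has paths in $L^{\hat\alpha/(\hat\alpha-1)}_{\mathrm{loc}}([0,\infty);V^\ast)$. We start from the same well-posedness theory as \cite{BT}.

\begin{fact}[Well-posedness]\label{fact:wp}
Under Hypothesis~\ref{hyp:wp}, equation \eqref{eq:model} has a pathwise unique solution for each $x\in H$, and the solutions form a time-homogeneous Markov family.
\end{fact}

For existence and uniqueness see \cite[Theorem~5.1.3]{LR} or, in the compact case, \cite[Theorem~2.6]{RSZ} together with the Yamada--Watanabe theorem. The Markov property is the usual consequence of uniqueness and the independent increments of $W$, see \cite[Proposition~4.3.5]{LR}.

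\begin{fact}[It\^o's formula, \cite{KR,GK}]\label{fact:ito}
Let $Y_t=y+\int_0^tf_s\,\ud s+\tilde BW_t$ be continuous and adapted in $H$, where $\tilde B$ is Hilbert--Schmidt and $f$ is progressively measurable. Suppose that a.s.\ $Y\in L^{\hat\alpha}_{\mathrm{loc}}([0,\infty);V)$ and $f\in L^{\hat\alpha/(\hat\alpha-1)}_{\mathrm{loc}}([0,\infty);V^\ast)$. Then
\[\ud\|Y_t\|_H^2=\big(2\langle f_t,Y_t\rangle+\|\tilde B\|_{L_2(U,H)}^2\big)\,\ud t+2\langle Y_t,\tilde B\,\ud W_t\rangle.\]
\end{fact}

\subsection{Invariant measures}

\begin{definition}
The semigroup is \emph{Feller} if $x\mapsto P_t(x,\cdot)$ is weakly continuous for each $t$, and \emph{stochastically continuous} if $X_t^x\to x$ in probability as $t\to0$ for each $x$. It has the \emph{$e$-property} if, for each $F\in\Lip_b(H)$, the family $(P_tF)_{t\ge0}$ is equicontinuous at every point of $H$. A measure $\mu_\ast\in\Mcal_1(H)$ is \emph{invariant} if $P_t^\ast\mu_\ast=\mu_\ast$ for all $t$. \emph{Weak$^\ast$-mean ergodicity} means that, as $T\to\infty$, the averages $T^{-1}\int_0^TP_t^\ast\mu\,\ud t$ have a weak limit in $\Mcal_1(H)$ which does not depend on $\mu\in\Mcal_1(H)$.
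\end{definition}

\begin{fact}[{\cite[Theorem~11.3.3 and Corollary~11.5.5]{D}}]\label{fact:BL}
The metric
\[d(\mu,\nu):=\sup\Big\{\Big|\int_HF\,\ud\mu-\int_HF\,\ud\nu\Big|:\|F\|_{\Lip_b}\le1\Big\}\]
on $\Mcal_1(H)$ is complete and induces weak convergence.
\end{fact}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on, Hypotheses~\ref{hyp:wp}--\ref{hyp:small} are in force.

\subsection{Main estimates}

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $k\ge0$, $X=X^x$, and $M_t:=(k+2)\int_0^t\|X_s\|_H^k\langle X_s,B\,\ud W_s\rangle$. Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:energy}
\|X_t\|_H^{k+2}\le\|x\|_H^{k+2}+\frac{k+2}2\int_0^t\|X_s\|_H^k\big(b^2+kb_0^2-\delta_1\|X_s\|_V^\alpha\big)\,\ud s+M_t.
\end{equation}
Moreover, for a constant $L_k$ independent of $x$ and $t$,
\begin{equation}\label{eq:mean}
\E\|X_t\|_H^{k+2}+\frac{\delta_1}2\,\E\int_0^t\|X_s\|_H^k\|X_s\|_V^\alpha\,\ud s\le\|x\|_H^{k+2}+L_kt.
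\end{equation}
\end{lemma}
\begin{proof}
Since $\delta_1\|X\|_V^\alpha\le-2\langle A(X),X\rangle$, the time integrals are a.s.\ finite. Let $R:=\eps+\|X\|_H^2$ with $\eps>0$. Fact~\ref{fact:ito} gives $\ud[R]=4\|B^\ast X\|_U^2\,\ud t\le4b_0^2R\,\ud t$. By the scalar It\^o formula and Hypothesis~\ref{hyp:coerc},
\[\ud R^{1+k/2}\le\frac{k+2}2R^{k/2}\Big(\big(b^2+kb_0^2-\delta_1\|X\|_V^\alpha\big)\,\ud t+2\langle X,B\,\ud W\rangle\Big).\]
As $\eps\to0$, $R^{k/2}\to\|X\|_H^k$ locally uniformly in time, and \eqref{eq:energy} follows.

Let $L_k:=\frac{k+2}2\sup_{r\ge0}\big((b^2+kb_0^2)r^k-\frac12Dr^{\alpha+k}\big)<\infty$. As $D\|X\|_H^\alpha\le\delta_1\|X\|_V^\alpha$, \eqref{eq:energy} yields
\[0\le\|X_t\|_H^{k+2}+\frac{\delta_1}2\int_0^t\|X_s\|_H^k\|X_s\|_V^\alpha\,\ud s\le\|x\|_H^{k+2}+L_kt+M_t.\]
Thus the local martingale $M$ is bounded below on bounded intervals. Hence $\E M_t\le0$, which proves \eqref{eq:mean}.
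\end{proof}

For $\kappa\in(0,1]$, set
\[a_\kappa:=\tfrac p2\delta_1\big(\lambda_0+(1-\kappa)\lambda_3\big),\qquad\gamma_\kappa:=\delta_2-\frac{C_2c}{a_\kappa}.\]

\begin{proposition}[Contraction]\label{prop:contraction}
Let $\kappa\in(0,1]$, and let $q>0$ be so small that $\theta:=qC_2/(2a_\kappa)\le\kappa$. Then, for all $x,y\in H$ and $t\ge0$,
\[\E\|X^x_t-X^y_t\|_H^q\le\exp\Big(\theta\|x\|_H^p-\frac{q\gamma_\kappa}2t\Big)\|x-y\|_H^q.\]
\end{proposition}
\begin{proof}
Let $I_t:=\int_0^tG(X^x_s)\,\ud s$. The noise cancels in $X^x-X^y$. Hence Fact~\ref{fact:ito} with $\tilde B=0$, Hypothesis~\ref{hyp:mono} and the differential form of Gronwall's lemma give, a.s.,
\begin{equation}\label{eq:gronwall}
\|X^x_t-X^y_t\|_H^2\le e^{-\delta_2t+C_2I_t}\|x-y\|_H^2.
\end{equation}
To bound $I_t$, take $k=\beta$ in Lemma~\ref{lem:energy}, so that $\ud[M]\le p^2b^2\|X^x\|_H^{2\beta+2}\,\ud t$. For $u\in V$ and $r=\|u\|_H$ we have $Dr^{\alpha+\beta}\le\delta_1G(u)$. By the definition of $c_1,c_2,c_3\ge0$,
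\begin{align*}
\tfrac p2(b^2+\beta b_0^2)r^\beta+\tfrac\kappa2p^2b^2r^{2\beta+2}
&\le c+\tfrac p2(\lambda_1+\lambda_2+\kappa\lambda_3)\delta_1G(u)\\
&=c+\big(\tfrac p2\delta_1-a_\kappa\big)G(u).
\end{align*}
Inserting this into \eqref{eq:energy}, we obtain
\[a_\kappa I_t\le\|x\|_H^p+ct+M_t-\tfrac\kappa2[M]_t.\]
Now raise \eqref{eq:gronwall} to the power $q/2$. Since $\frac q2C_2=\theta a_\kappa$ and $0\le\theta\le\kappa$,
\[\|X^x_t-X^y_t\|_H^q\le\|x-y\|_H^q\exp\Big(\theta\|x\|_H^p-\frac{q\gamma_\kappa}2t\Big)\exp\Big(\theta M_t-\frac{\theta^2}2[M]_t\Big).\]
The last factor is a positive local martingale starting at $1$, so its expectation is at most $1$.
\end{proof}

We take $\kappa=\frac12$. Condition \eqref{eq:small} reads $C_2c\le a_1\delta_2$, and $a_{1/2}>a_1$ because $\lambda_3>0$. Therefore $\gamma_{1/2}>0$. Fix $q\in(0,1]$ with $qC_2\le a_{1/2}$ and put $\sigma:=q\gamma_{1/2}/2>0$. Proposition~\ref{prop:contraction} then gives \eqref{eq:key}.

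\subsection{Properties of the semigroup}
If $\|F\|_{\Lip_b}\le1$, then $|F(u)-F(v)|\le\min\{2,\|u-v\|_H\}\le2\|u-v\|_H^q$. By \eqref{eq:key},
\begin{equation}\label{eq:holder}
d\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le2e^{\|x\|_H^p-\sigma t}\|x-y\|_H^q.
\end{equation}
The right-hand side tends to $0$ as $y\to x$, uniformly in $t\ge0$. This proves both the Feller property and the $e$-property. Stochastic continuity holds because paths are continuous, and the Markov property is part of Fact~\ref{fact:wp}. This proves (i).

\subsection{Existence and uniqueness of the invariant measure}
Let $\nu_t:=P_t(0,\cdot)$ and $\mu\in\Mcal_1(H)$. We integrate \eqref{eq:holder} with $x=0$ against $\mu(\ud y)$ and use $d\le2$ to get
\begin{equation}\label{eq:attract}
d(P_t^\ast\mu,\nu_t)\le2\int_H\min\big\{1,e^{-\sigma t}\|y\|_H^q\big\}\,\mu(\ud y).
\end{equation}
Choose $\mu=\nu_s$ with $s\in[0,1]$. By \eqref{eq:mean} with $k=0$ and Jensen's inequality,
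\[d(\nu_{t+s},\nu_t)\le2L_0^{q/2}e^{-\sigma t}.\]
Summing a geometric series, we see that $(\nu_t)$ is Cauchy as $t\to\infty$. By Fact~\ref{fact:BL} it has a limit $\mu_\ast\in\Mcal_1(H)$. This limit is invariant, since the Feller property gives
\[P_s^\ast\mu_\ast=\lim_{t\to\infty}P_s^\ast\nu_t=\lim_{t\to\infty}\nu_{t+s}=\mu_\ast,\qquad s\ge0.\]
For arbitrary $\mu$, the right-hand side of \eqref{eq:attract} tends to $0$ by dominated convergence, so $P_t^\ast\mu\to\mu_\ast$ weakly. The time averages have the same limit, and an invariant $\mu$ must equal $\mu_\ast$. This proves (ii).

\subsection{Moments}
Let $\Psi\colon H\to[0,\infty]$ be lower semicontinuous. By (ii) and the portmanteau theorem,
\begin{equation}\label{eq:lsc}
\int_H\Psi\,\ud\mu_\ast\le\liminf_{T\to\infty}\frac1T\,\E\int_0^T\Psi(X^0_t)\,\ud t.
\end{equation}
Closed balls of the reflexive space $V$ are weakly compact, hence closed in $H$. We may therefore take $\Psi=\|\cdot\|_V^\alpha$, and \eqref{eq:mean} bounds the right-hand side by $2L_0/\delta_1$. For $\Psi=c_0^\alpha\|\cdot\|_H^{\alpha+k}$ with any $k\ge0$, \eqref{eq:mean} bounds it by $2L_k/\delta_1$. This proves (iii) and completes the proof of Theorem~\ref{thm:main}.\qed

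\section{Mixing times}\label{sec:mixing}

\subsection{Proof of Theorem~\ref{thm:mixing}}\label{subsec:mixproof}
Put $m_j:=\int_H\E\|X^x_t-X^y_t\|_H^j\,\mu_\ast(\ud y)$. Averaging the law of $(X^x_t,X^y_t)$ against $\mu_\ast(\ud y)$ gives a coupling of $P_t(x,\cdot)$ and $\mu_\ast$. By the Cauchy--Schwarz inequality, \eqref{eq:key}, \eqref{eq:mean} with $k=2-q$, and Theorem~\ref{thm:main}(iii),
\[\Wcal_2(P_t(x,\cdot),\mu_\ast)^4\le m_2^2\le m_q\,m_{4-q}\le C'e^{\|x\|_H^p-\sigma t}(1+\|x\|_H)^4(1+t),\]
with $C'$ independent of $x$ and $t$. This implies \eqref{eq:W2}.

If $2C_2\le\lambda_0p\delta_1$, that is, $C_2\le a_1$, then Proposition~\ref{prop:contraction} applies with $\kappa=1$ and exponent $2$. It gives
\[m_2^{1/2}\le\exp\Big(\frac{C_2\|x\|_H^p}{2a_1}-\frac{\gamma_1t}2\Big)\bigg(\|x\|_H+\Big(\int_H\|y\|_H^2\,\mu_\ast(\ud y)\Big)^{1/2}\bigg).\]
For the solution started at $0$, \eqref{eq:energy} with $k=\beta$ and the definition of $c_1,c_2$ give $a_1I_t\le(c_1+c_2)t+M_t$. As $\E M_t\le0$, \eqref{eq:lsc} yields $\int_H\|y\|_H^{\alpha+\beta}\,\mu_\ast(\ud y)\le(c_1+c_2)/(a_1c_0^\alpha)$. Now \eqref{eq:explicit} follows from Jensen's inequality.\qed

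\subsection{A two-mode example}\label{subsec:example}
The proofs of \cite[Proposition~5.2 and Theorem~6.2]{BT} work with the exponent $2$. Deriving their mean square estimate from the exponential moment bound uses Jensen's inequality, and hence the condition $C_2\le a_1$. The fractional exponent is what frees Theorem~\ref{thm:main} from this condition. We show that \eqref{eq:explicit} can fail without it.

Let $V=H=\R^2$, $U=\R$, $B=(\frac1{10},0)$ and $A(x)=-x+10x_2x^\perp$, where $x^\perp=(-x_2,x_1)$. Then $2\langle A(x),x\rangle=-2|x|^2$ and, with $z=x-y$,
\[2\langle A(x)-A(y),z\rangle=-2|z|^2+20z_2\langle x^\perp,z\rangle\le\big(-\tfrac43+150|x|^2\big)|z|^2.\]
Our hypotheses, and Hypotheses 1--11 of \cite{BT}, hold with $\alpha=\hat\alpha=\hat\beta=2$, $\beta=0$, $c_0=1$, $\delta_1=2$, $\delta_2=\frac43$, $C_2=150$, $\lambda_0=\frac{99}{100}$ and $\lambda_3=\frac1{100}$. The rate is $\gamma_1=\frac{19}{33}$.\footnote{We use Hypothesis~11 of \cite{BT} as stated. The remark following it displays, for $(\alpha,\beta)=(2,0)$, an inequality with an additional factor $2$.}

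Let $(u,v):=10X^x$ with $x=(0,\frac1{10})$, so that
\[\ud u=-(u+v^2)\,\ud t+\ud W,\qquad\ud v=(u-1)v\,\ud t,\qquad(u_0,v_0)=(0,1).\]
The axis $\{v=0\}$ is invariant and carries a stationary Ornstein--Uhlenbeck process. By uniqueness, $\mu_\ast$ is concentrated on it, whence $100\,\Wcal_2(P_t(x,\cdot),\mu_\ast)^2\ge\E v_t^2$.

Let $\ud O=-O\,\ud t+\ud W$ with $O_0=0$, and put $J_t:=\int_0^t(O_s-1)\,\ud s=W_t-O_t-t$. Variation of constants gives $\log v_t=J_t-\int_0^t(1-e^{s-t})v_s^2\,\ud s$. Hence $v\le e^J$, and so
\[\log v_t\ge J_t-\int_0^te^{2J_s}\,\ud s.\]
Let $h=\frac1{100}$. If $W$ is given the drift $1-h$, then $W_t/t\to1-h$ and $J_t/t\to-h$ a.s. Thus, for some $N$ and all large $t$, the event
\[E_t:=\Big\{W_t\le t,\ J_t\ge-2ht,\ \int_0^te^{2J_s}\,\ud s\le N\Big\}\]
has probability at least $\frac12$ under the measure with density $\exp\big((1-h)W_t-\frac12(1-h)^2t\big)$. On $E_t$ this density is at most $e^{t/2}$. Therefore $\P(E_t)\ge\frac12e^{-t/2}$, and
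\[\E v_t^2\ge\tfrac12e^{-2N}e^{-(\frac12+4h)t}.\]
Since $\frac12+4h<\frac{19}{33}$, inequality \eqref{eq:explicit} fails for all large $t$. Theorem~\ref{thm:main} and \eqref{eq:W2} still apply to this example.

\end{document}
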